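\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title{Sparse Domination from the Intermediate Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lacey's theorem that a Calder\'on-Zygmund operator
with Dini kernel, and its maximal truncations, are pointwise dominated by
sparse operators. A stopping time is run separately in each of $d+1$ dyadic
grids. At a given point, each stopping cube confines some of the truncated
integrals to a short interval. By the intermediate value theorem, these
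intervals cover everything between zero and the maximal truncation, and adding
their lengths proves the theorem. No recursive inequality, dilated stopping
cube, or weak-type bound for maximal truncations is used. We also prove the
martingale form of the theorem from first principles, with the best
constant, $4$.
\end{abstract}

\maketitle

\section{Introduction}

Sparse domination grew out of a question about weights. Hunt, Muckenhoupt and
Wheeden \cite{HMW} identified the $A_2$ weights as those for which the Hilbert
transform is bounded on $L^2(w)$. The sharp bound, linear in the $A_2$
characteristic, was found by Petermichl \cite{P}, and extended to general
Calder\'on-Zygmund operators by Hyt\"onen \cite{H}. Lerner \cite{Le13} reduced
this $A_2$ Theorem to an easy estimate for positive sparse operators, and the
reduction was made pointwise in \cite{CR,LN}, under a logarithmic Dini
condition. Lacey \cite{La} proved the pointwise bound under the Dini condition
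alone, and also for martingale transforms. His Euclidean argument was shortened
by Lerner \cite{Le16}, and again by Lerner and Ombrosi \cite{LO}, whose proof
is the simplest we know of.

The last three proofs iterate an inequality of one form: the operator localized
to a cube is at most an average, plus the operator localized to smaller cubes.
A singular integral does not respect the boundary of a dyadic cube, and such an
inequality has to allow for that. In \cite{La} the recursion moves between
$3^d$ grids, and a delicate argument is needed to see that the result is
sparse. In \cite{Le16,LO} the cubes are dilated, and further steps are needed
to return to dyadic sparse operators.

This note gives a proof with no recursive inequality. We run one stopping time
in each grid, with no reference to the other grids, so that sparseness is
immediate. Now fix a point $x$, and let $T_rf(x)$ be the integral truncated at
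radius $r$. For each $r$, some stopping cube $R$ satisfies
\[
 |T_rf(x)-T(f\one_{R^c})(x)|\lesssim\av{|f|}R .
\]
The second term on the left does not depend on $r$. So the range of the
continuous function $r\mapsto|T_rf(x)|$ is covered by intervals, one for each
$R$, of length comparable to $\av{|f|}R$. This range is itself an interval,
and its length is the maximal truncation. That is the sparse bound. It does not
matter in what order the cubes occur as $r$ varies, nor how often the grid
changes.

The details are in \S\ref{s:euclid}, which needs only the definitions in
\S\ref{s:mart}. It yields the whole of \cite[Theorem~4.2]{La}, with $d+1$
sparse operators instead of $3^d$. The only estimates quoted are the classical
weak-$L^1$ bounds for $T$ itself and for the Hardy-Littlewood maximal function.
The stopping rule is adapted from \cite{Le16,LO}, and the one kernel
computation is the familiar one behind Cotlar's inequality. What we believe to
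be new is the use of independent stopping times, joined by the covering
argument.

For martingales there is no boundary to allow for, and the proof in \cite{La}
is already brief, given the weak-type inequalities of Doob and Burkholder. Our
gain there is smaller. In \S\ref{s:proof} both inequalities are replaced by
one quadratic computation, also due to Burkholder, and the best constant
results. The final section compares the proofs and records some extensions.

\section{Martingale Transforms}\label{s:mart}

Let $(\Omega,\mathcal A,\mu)$ be $\sigma$-finite. For $n\in\mathbb Z$, let
$\mathcal Q_n$ be a partition of $\Omega$ into sets of finite positive measure,
with $\mathcal Q_{n+1}$ refining $\mathcal Q_n$, and with
$\mathcal Q=\bigcup_n\mathcal Q_n$ generating $\mathcal A$. No doubling
condition is imposed. The \emph{parent} $Q^a$ of $Q\in\mathcal Q$ is the
smallest member of $\mathcal Q$ strictly containing $Q$, if there is one. Write
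$\av fQ=\mu(Q)^{-1}\int_Qf\,d\mu$, and
\[
 \Delta_Pf=\sum_{Q\,:\,Q^a=P}(\av fQ-\av fP)\one_Q .
\]
Given scalars $|\epsilon_P|\le1$, the \emph{martingale transform} and its
\emph{maximal truncation} are
\[
 Tf=\sum_{P\in\mathcal Q}\epsilon_P\Delta_Pf,
 \qquad
 T_\sharp f=\sup_{Q\in\mathcal Q}
 \Bigl|\sum_{P\supset Q}\epsilon_P\Delta_Pf\Bigr| .
\]
As $Tf$ is a limit of truncations, $|Tf|\le T_\sharp f$ almost everywhere.

Let $\mathcal S\subset\mathcal Q$. The \emph{$\mathcal S$-children} of
$R\in\mathcal S$ are the maximal members of $\mathcal S$ strictly inside $R$.
We call $\mathcal S$, and the operator
$\mathsf Sf=\sum_{R\in\mathcal S}\av fR\one_R$, \emph{sparse} if
\begin{equation}\label{e:sparse}
 \sum_{P\text{ an $\mathcal S$-child of }R}\mu(P)\le\tfrac12\mu(R),
 \qquad R\in\mathcal S .
\end{equation}

Our sparse collections come from the usual stopping construction. Suppose that,
for each $R\in\mathcal Q$ inside a fixed $Q_0\in\mathcal Q$, certain members
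$P\subsetneq R$ of $\mathcal Q$ are declared \emph{$R$-bad}. The \emph{stopping
collection} with top $Q_0$ is the smallest collection $\mathcal S$ that
contains $Q_0$ and, along with any $R$, the maximal $R$-bad sets. These sets
are then the $\mathcal S$-children of $R$. So $\mathcal S$ is sparse if the
$R$-bad sets always cover at most half of $R$. Also, if $P\subset Q_0$ and $R$
is the smallest member of $\mathcal S$ containing $P$, then $P$ is not $R$-bad.

The following is \cite[Theorem~2.4]{La}, with an explicit constant.

\begin{theorem}\label{t:mart}
For every martingale transform $T$, and every $f\in L^1(\mu)$ supported on
$Q_0\in\mathcal Q$, there is a sparse operator $\mathsf S$ such that, almost
everywhere,
\[
 \one_{Q_0}|Tf|\le\one_{Q_0}T_\sharp f\le4\,\mathsf S|f| .
\]
\end{theorem}

An example in \S\ref{s:complements} shows that $4$ cannot be lowered.

We recall from \cite{CMP} why a sparse bound gives an $A_2$ bound. Let $w$ be a
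weight, $\sigma=w^{-1}$, and $[w]_{A_2}=\sup_Q\av wQ\av\sigma Q$. Removing from
each $R\in\mathcal S$ its $\mathcal S$-children leaves disjoint sets, of
measure at least $\frac12\mu(R)$. Hence, for $f,g\ge0$,
\[
 \int\mathsf S(f\sigma)\,gw\,d\mu
 \le2[w]_{A_2}\int M_\sigma f\cdot M_wg\,d\mu
 \le8[w]_{A_2}\|f\|_{L^2(\sigma)}\|g\|_{L^2(w)} .
\]
Here $M_\sigma$ and $M_w$ are the martingale maximal functions for
$\sigma\,d\mu$ and $w\,d\mu$, and we used $\sigma w=1$, Cauchy-Schwarz, and
Doob's inequality. Thus $\mathsf S$ has norm at most $8[w]_{A_2}$ on $L^2(w)$.
The same applies to the sparse operators of \S\ref{s:euclid}.

\section{Sparse Domination: Martingales}\label{s:proof}

The measure of the bad sets is controlled by an inequality of Burkholder, see
\cite{B}. We include its proof.

\begin{lemma}\label{l:burk}
Let $(X_n)_{n\ge0}$ and $(Y_n)_{n\ge0}$ be martingales on a filtered
probability space. Put $X_{-1}=Y_{-1}=0$, and suppose that the differences
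satisfy $|dY_n|\le|dX_n|$ for all $n\ge0$. Then
\[
 \lambda\,\mathbb P\Bigl(\sup_n\,(|X_n|+|Y_n|)>\lambda\Bigr)
 \le2\sup_n\mathbb E|X_n|,\qquad\lambda>0 .
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$, and stop both martingales at the first time $\tau$ that
$|X_n|+|Y_n|>1$. This does not increase $\mathbb E|X_n|$. Set
$W_n=|Y_n|^2+\sum_{j=0}^n(|dX_j|^2-|dY_j|^2)$. Then
\[
 W_n-|X_n|^2=2\operatorname{Re}\sum_{j=1}^n
 \bigl(\overline{Y_{j-1}}\,dY_j-\overline{X_{j-1}}\,dX_j\bigr)
\]
has mean zero, since the coefficients are bounded by $1$ on $\{\tau\ge j\}$ and
the differences vanish elsewhere. So it suffices to show that
\[
 W_n-|X_n|^2+2|X_n|\ge\one_{\{\tau\le n\}} .
\]
If $\tau>n$, this holds because $W_n\ge0$ and $|X_n|\le1$. If $\tau\le n$, it
reads $W_\tau\ge(1-|X_\tau|)^2$. When $|X_\tau|\le1$, use
$W_\tau\ge|Y_\tau|^2$ and $|Y_\tau|>1-|X_\tau|$. When $|X_\tau|>1$, use
\[
 W_\tau\ge|Y_{\tau-1}+dY_\tau|^2-|dY_\tau|^2+|dX_\tau|^2
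 \ge(|dX_\tau|-|Y_{\tau-1}|)^2
\]
and $|dX_\tau|-|Y_{\tau-1}|\ge|X_\tau|-|X_{\tau-1}|-|Y_{\tau-1}|\ge|X_\tau|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mart}]
Let $t_P$ be the constant value on $P$ of
$\sum_{Q\supsetneq P}\epsilon_Q\Delta_Qf$, so that
$T_\sharp f(x)\le\sup_{P\ni x}|t_P|$. For $P\supset Q_0$ we have
$\av fP=\mu(P)^{-1}\int f\,d\mu$. For such $P$, the absolute values of the
martingale differences in $t_P$ telescope, and $|t_P|\le|\av f{Q_0}|$. It
remains to bound $t_P$ for $P\subset Q_0$.

Put $s_{Q_0}=0$. For $R\subsetneq Q_0$, split the last martingale difference as
in \cite{La}, setting
\begin{equation}\label{e:s}
 s_R:=t_R-\epsilon_{R^a}\av fR=t_{R^a}-\epsilon_{R^a}\av f{R^a}.
\end{equation}
In both cases $|t_R-s_R|\le|\av fR|$. Declare $P\subset R$ to be $R$-bad if
\[
 |\av fP|+|t_P-s_R|>4\av{|f|}R .
\]
The set $R$ is not $R$-bad, and no set is if $\av{|f|}R=0$. As $P$ runs through
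the successive partitions of $R$, the numbers $\av fP$ and $t_P-s_R$ define
martingales $X$ and $Y$ on $(R,\mu/\mu(R))$, to which Lemma~\ref{l:burk}
applies. So the $R$-bad sets cover at most half of $R$, and the stopping
collection $\mathcal S$ with top $Q_0$ is sparse.

Given $P\subset Q_0$, let $Q_0=R_0\supsetneq\dots\supsetneq R_k$ be the members
of $\mathcal S$ containing $P$. The parent of $R_{j+1}$ is not $R_j$-bad, and
$P$ is not $R_k$-bad. By \eqref{e:s},
\[
 |s_{R_{j+1}}-s_{R_j}|\le4\av{|f|}{R_j}\quad(0\le j<k),
 \qquad
 |t_P-s_{R_k}|\le4\av{|f|}{R_k}.
\]
Adding these gives $|t_P|\le4\,\mathsf S|f|$ on $P$.
\end{proof}

\section{Sparse Domination: Euclidean Case}\label{s:euclid}

Let $T$ be a linear operator of norm at most $1$ on $L^2(\mathbb R^d)$, such
that
\[
 \int Tf\cdot g\,dx=\iint K(x,y)f(y)g(x)\,dy\,dx
\]
for continuous $f,g$ with disjoint compact supports. We call $T$ a \emph{Dini
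Calder\'on-Zygmund operator} if both $K$ and its transpose satisfy
\begin{equation}\label{e:smooth}
 |K(x,y)-K(z,y)|\le\omega\Bigl(\frac{|x-z|}{|x-y|}\Bigr)\frac1{|x-y|^d},
 \qquad|x-z|\le\tfrac12|x-y|,
\end{equation}
where $\omega$ is increasing and $\int_0^1\omega(t)\frac{dt}t<\infty$. Implied
constants will depend only on $d$ and $\omega$. The size estimate
$|K(x,y)|\lesssim|x-y|^{-d}$, often included in the definition, follows from
it.\footnote{Test $T$ on non-negative bumps of integral one and radius
$|x-y|/4$, centered at $y$ and at $x$. The result is $O(|x-y|^{-d})$ by the
$L^2$ bound, and is within $O(|x-y|^{-d})$ of $K(x,y)$ by \eqref{e:smooth}.}
The truncations of $T$ are
\[
 T_rf(x)=\int_{|x-y|>r}K(x,y)f(y)\,dy,
 \qquad T_\sharp f=\sup_{r>0}|T_rf| .
\]
A \emph{dyadic grid} consists of nested partitions of $\mathbb R^d$ into cubes
$Q$ of side length $\ell Q=2^k$, one partition for each $k\in\mathbb Z$.
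Sparseness in a grid means \eqref{e:sparse}, for Lebesgue measure.

\begin{theorem}\label{t:euclid}
There are dyadic grids $\mathcal D_1,\dots,\mathcal D_{d+1}$ with this
property. For every Dini Calder\'on-Zygmund operator $T$, and every compactly
supported $f\in L^1(\mathbb R^d)$, there are operators $\mathsf S_u$, sparse in
$\mathcal D_u$, such that almost everywhere
\[
 |Tf|+T_\sharp f\lesssim\sum_{u=1}^{d+1}\mathsf S_u|f| .
\]
\end{theorem}

Balls are open, and $Mh(z)=\sup_{B\ni z}\av{|h|}B$ is the maximal function over
balls. We quote the theorems of Hardy-Littlewood and Calder\'on-Zygmund
\cite[Chapter~2 and Theorem~5.10]{D}, in the form
\begin{equation}\label{e:weak}
 \lambda\,\bigl|\{|Th|+Mh>\lambda\}\bigr|\lesssim\|h\|_1,
 \qquad h\in L^1,\ \lambda>0 .
\end{equation}
This is the estimate by which $T$ is extended to $L^1$ in the first place. By
approximation, $Th(z)=\int K(z,y)h(y)\,dy$ for almost every $z$ outside the
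support of $h\in L^1$.

We need two standard lemmas, and prove both. The first is the computation
behind Cotlar's inequality; compare \cite[\S I.7.3]{S} and
\cite[Theorem~2.2]{LO}.

\begin{lemma}\label{l:ball}
Let $h\in L^1$. If the set $\{|Th|+Mh>\lambda\}$ covers at most half of
$B(x,r/2)$, then $|T_rh(x)|\lesssim\lambda$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$. By \eqref{e:weak}, we have $|T(h\one_B)(z)|\lesssim\av{|h|}B$
on three quarters of $B(x,r/2)$. So we can choose $z\in B(x,r/2)$ for which
this holds, $|Th(z)|+Mh(z)\le\lambda$, and
$Th(z)-T(h\one_B)(z)=\int_{B^c}K(z,y)h(y)\,dy$. Then
\[
 T_rh(x)=Th(z)-T(h\one_B)(z)+\int_{B^c}\bigl(K(x,y)-K(z,y)\bigr)h(y)\,dy .
\]
Each ball $2^jB$, $j\ge0$, contains $z$, so $\av{|h|}{2^jB}\le\lambda$. Using
\eqref{e:smooth} on the annuli $2^jB\setminus2^{j-1}B$,
\[
 |T_rh(x)|\lesssim\lambda+\av{|h|}B
 +\sum_{j\ge1}\omega(2^{-j})\av{|h|}{2^jB}\lesssim\lambda . \qedhere
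\]
\end{proof}

The second lemma supplies the grids. That $d+1$ of them suffice is due to Mei
\cite{M} and Conde \cite{C}. Put $p=2d+3$.

\begin{lemma}\label{l:grids}
There are dyadic grids $\mathcal D_1,\dots,\mathcal D_{d+1}$ such that
\begin{enumerate}
\item[(a)] every ball of radius $r$ lies in a cube $P$ of one of the grids,
with $\ell P<4pr$;
\item[(b)] if a cube $Q$ of one of the grids contains $0$, then it contains
$B(0,\ell Q/p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ is odd, there are integers $a_{u,k}\equiv2^{-k}u\pmod p$ for all
$k\in\mathbb Z$. Form the half-open cubes of side $2^k$ in $\mathcal D_u$ by
cutting each coordinate axis at the points $2^k(\mathbb Z+a_{u,k}/p)$. These
partitions are nested, since $2a_{u,k+1}\equiv a_{u,k}$. For fixed $k$, the
$d+1$ sets of cuts are disjoint subsets of $(2^k/p)\mathbb Z\setminus\{0\}$.
This gives (b). For (a), take $2pr\le2^k<4pr$. Each of the $d$ coordinate
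projections of the ball contains at most one point of $(2^k/p)\mathbb Z$. So at
most $d$ of the grids cut the ball at this scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:euclid}]
Choose $\rho$ so that $f$ is supported in $B(0,\rho)$ and $12p\rho$ is a power
of $2$. Let $Q_u\in\mathcal D_u$ be the cube of side $12p\rho$ containing $0$.
It contains $B(0,12\rho)$.

\smallskip
\emph{The sparse collections.}
Define $c>0$ by $c\,(4p)^d=\frac12|B(0,\frac12)|$. By \eqref{e:weak}, there is
a constant $A$ such that for every cube $R$, the set
\[
 E_R=\bigl\{|T(f\one_R)|+M(f\one_R)>A\av{|f|}R\bigr\}
\]
has measure at most $\frac c2|R|$. For cubes $P\subset R$ of the same grid,
declare $P$ to be $R$-bad if $|P\cap E_R|>c|P|$. The maximal $R$-bad cubes have
total measure at most $|E_R|/c\le\frac12|R|$. Let $\mathcal S_u$ be the
stopping collection in $\mathcal D_u$ with top $Q_u$, together with all the
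ancestors of $Q_u$. An ancestor has just one $\mathcal S_u$-child, of relative
measure $2^{-d}$. So $\mathcal S_u$ is sparse.

The ancestors take care of $|x|\ge2\rho$. Let $Q\supset Q_1$ be the smallest
cube of $\mathcal D_1$ with $\ell Q>p|x|$. Then $x\in Q\in\mathcal S_1$ and
$\ell Q\le6p|x|$. By the size estimate, for almost every such $x$,
\[
 |Tf(x)|+T_\sharp f(x)\lesssim|x|^{-d}\|f\|_1\lesssim\av{|f|}Q .
\]

\smallskip
\emph{The bound for $T_\sharp f$.}
Fix $x$ with $|x|<2\rho$. For $0<r\le3\rho$, Lemma~\ref{l:grids} gives an index
$u$ and a cube $P\in\mathcal D_u$ with $B(x,r)\subset P$ and $\ell P<4pr$. This
cube meets $Q_u$ and is smaller, so $P\subset Q_u$. Let $R=R(r)$ be the
smallest member of $\mathcal S_u$ containing $P$. Since $P$ is not $R$-bad,
\begin{equation}\label{e:half}
 |E_R\cap B(x,r/2)|\le c|P|\le\tfrac12|B(x,r/2)| .
\end{equation}
Set $z_R=\int_{R^c}K(x,y)f(y)\,dy$. Because $B(x,r)\subset R$,
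Lemma~\ref{l:ball} with $h=f\one_R$ gives
\begin{equation}\label{e:trap}
 |T_rf(x)-z_R|=|T_r(f\one_R)(x)|\le C\av{|f|}R .
\end{equation}

Let $\mathcal R$ be the set of cubes $R(r)$, $0<r\le3\rho$. They all contain
$x$. The function $r\mapsto|T_rf(x)|$ is continuous on $(0,\infty)$, by
dominated convergence, and it vanishes for $r\ge3\rho$. On $(0,3\rho]$ it
therefore takes every value in $[0,T_\sharp f(x))$. By \eqref{e:trap},
\[
 \bigl[0,T_\sharp f(x)\bigr)\subset\bigcup_{R\in\mathcal R}
 \Bigl[\,|z_R|-C\av{|f|}R,\ |z_R|+C\av{|f|}R\,\Bigr].
\]
The union is countable, and comparing lengths yields
\[
 T_\sharp f(x)\le2C\sum_{R\in\mathcal R}\av{|f|}R
 \le2C\sum_{u=1}^{d+1}\mathsf S_u|f|(x).
\]

\smallskip
\emph{The bound for $Tf$.}
The cubes of $\mathcal S_u$ inside $Q_u$ have measures summing to at most
$2|Q_u|$, so $\mathcal R$ is finite for almost every $x\in B(0,2\rho)$. Then
one cube $R$ equals $R(r)$ for arbitrarily small $r$, and by \eqref{e:half},
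$x$ is not a density point of $E_R$. After discarding a null set for each of
the countably many cubes, we have $x\notin E_R$, and also
$T(f\one_{R^c})(x)=z_R$. Thus
\[
 |Tf(x)-z_R|=|T(f\one_R)(x)|\le A\av{|f|}R .
\]
With \eqref{e:trap}, this gives $|Tf(x)|\le T_\sharp f(x)+(A+C)\av{|f|}R$,
which finishes the proof.
\end{proof}

\section{Complements}\label{s:complements}

The closest earlier argument is that of Lerner and Ombrosi
\cite[Theorem~2.2]{LO}. It has the same input \eqref{e:weak}, a version of the
sets $E_R$, and a computation like Lemma~\ref{l:ball}. From these it derives a
recursive inequality for $T(f\one_{Q^*})\one_Q$, where $Q^*=5\sqrt d\,Q$,
iterates it, and sums over a tiling of $\mathbb R^d$. The outcome is a bound
for $Tf$ by non-dyadic cubes, which own disjoint subsets of relative measure
$\frac12(5\sqrt d)^{-d}$. To reach the statement of \cite[Theorem~4.2]{La} by
that route, one must still treat $T_\sharp$, transfer the dilated cubes to
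dyadic grids as in \cite{Le16,LN}, and recover \eqref{e:sparse} without
increasing the number of collections. The covering argument replaces the
recursive inequality and all three of these further steps. The recursive method
has an abstract form \cite{LLO}, which applies to many objects that we do not
consider, and it continues to find new uses \cite{Le26}.

The papers \cite{HRT,FZ} follow \cite{La} in working with several grids at
once. There a cube has successors in all the grids, redundant cubes are removed
at each stage, and a geometric argument shows that the survivors are sparse.
None of this arises when the stopping times are independent.

The proof of Theorem~\ref{t:euclid} uses only \eqref{e:weak}, the kernel
representation, the size estimate $|K(x,y)|\le C_K|x-y|^{-d}$, and
\eqref{e:smooth} in the first variable. By homogeneity, its constant is a
dimensional multiple of
\[
 \|T\|_{L^1\to L^{1,\infty}}+C_K+\int_0^1\omega(t)\,\frac{dt}t ,
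\]
in agreement with \cite{HRT,LO}. Enlarging $A$ replaces the $\frac12$ in
\eqref{e:sparse} by any positive number, provided that we keep only every
$N$th ancestor of $Q_u$, for a suitable $N$. The proof also applies to functions
with values in a Banach space for which \eqref{e:weak} holds, since the
intermediate value theorem is applied only to the norm of $T_rf(x)$.

Domelevo and Petermichl \cite{DP} proved a continuous time version of
Theorem~\ref{t:mart}, with constant $8$. They quote the continuous time form of
Lemma~\ref{l:burk} and, like \cite{La}, stop on the larger of $|X_n|$ and
$|Y_n|$. Stopping on the sum gives $4$, and this is best possible, even for
$|Tf|$.

To see this, take $\Omega\supset Q_0\supset F\supset G$, of measures
$N,1,\theta,\theta/2$, where $N>5$ and $\frac12<\theta<1$. Let each of the
first three sets have two children, the next set and the remainder, with no
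further splitting. Put $f=\frac2\theta\one_G$, $\epsilon_\Omega=\frac{N-5}{N-1}$,
$\epsilon_{Q_0}=1$ and $\epsilon_F=-1$. Then
\[
 Tf=-\frac5N\quad\text{on }Q_0\setminus F,
 \qquad
 Tf=\frac2\theta-\frac5N\quad\text{on }F\setminus G .
\]
Suppose that $|Tf|\le C\,\mathsf S|f|$ on $Q_0$, with $C\le4$. As
$\av f\Omega=1/N$, the first identity forces $Q_0\in\mathcal S$. Then
$F\notin\mathcal S$, by \eqref{e:sparse}, and the second identity gives
$2/\theta-5/N\le C(1+1/N)$. Letting $N\to\infty$ and $\theta\to\frac12$ shows
that no constant below $4$ works for all filtrations.

\end{document}
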